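# The largest and the smallest maximal Sidon sets in $\mathbb F_2^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counting shows that a Sidon set in $\mathbb F_2^n$ has at most $2^{(n+1)/2}+\frac12$ elements. Previous general improvements subtract only a constant. We subtract $cn$ in every large dimension, and $c\,2^{n/4}$ when $n\equiv3\pmod 4$. At the other extreme, we prove that the smallest maximal Sidon set in $\mathbb F_2^n$ has size $\Theta(2^{n/3})$, which determines its order of magnitude.

## 1. Introduction

A set $S\subseteq\mathbb F_2^n$ is *Sidon* if no four distinct elements of $S$ sum to zero. It is *maximal* if no larger Sidon set contains it. Let $s_{\max}(n)$ and $s_{\min}(n)$ be the largest and smallest sizes of a maximal Sidon set. Czerwinski and Pott [4] determined all possible sizes for $n\le8$.

A Sidon set of size $s$ satisfies $\binom s2\le2^n-1$. A maximal one also satisfies $s+\binom s3\ge2^n$. Hence
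$$
(6^{1/3}-o(1))\,2^{n/3}\le s_{\min}(n)\le s_{\max}(n)\le 2^{(n+1)/2}+\tfrac12. \tag{1}
$$

### The largest Sidon sets

The best previous general upper bounds are as follows.

- For odd $n\ge7$, Brouwer and Tolhuizen [3] proved $s_{\max}(n)\le2^{(n+1)/2}-2$.
- For even $n\ge 6$, Czerwinski and Pott [4] proved $s_{\max}(n)\le\lfloor2^{(n+1)/2}+\frac12\rfloor-\lambda_n$, with explicit $\lambda_n\in\{0,1,2\}$.
- For $n\equiv3\pmod4$ and $n\ge7$, Thornburgh [12] proved $s_{\max}(n)\le2^{(n+1)/2}-3$.

We show that the deficit tends to infinity.

**Theorem 1.** *There is an absolute constant $c>0$ such that, for all sufficiently large $n$,*
$$s_{\max}(n)\le 2^{(n+1)/2}-cn.$$

**Theorem 2.** *If $n\equiv3\pmod4$, then*
$$s_{\max}(n)\le 2^{(n+1)/2}-\frac{3\cdot2^{(n+1)/4}-8}{19}.$$

Theorem 2 uses a parity argument going back to Nyberg [9]. Beierle and Kölsch [1] recently used that argument to obtain a deficit of $\frac18 2^{(n+1)/4}$ for hyperplane sections of graphs of APN functions. Theorem 2 extends this to all Sidon sets, with a better constant.

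The parity argument relies on $2^{(n+1)/4}$ being a power of two. In the other three residue classes this number is irrational, and Theorem 1 needs a different method.

We do not improve the leading constant $\sqrt2$. The best known constructions have size $(1+o(1))2^{\lfloor n/2\rfloor}$; see [5].

### The smallest maximal Sidon sets

Erdős, Sárközy and Sós [6] asked whether $\{1,\dots,N\}$ contains a maximal Sidon set of size $O(N^{1/3})$. Ruzsa [11] obtained $O((N\log N)^{1/3})$. In the binary setting, the best previous bound is $s_{\min}(n)=O((n2^n)^{1/3})$, due to Redman, Rose and Walker [10]. We remove the logarithmic factor.

**Theorem 3.** *There is an absolute constant $C$ such that every $\mathbb F_2^n$ contains a maximal Sidon set of size at most $C\,2^{n/3}$. Thus $s_{\min}(n)=\Theta(2^{n/3})$.*

### Consequences

The nonzero elements of a Sidon set containing $0$ are the parity-check columns of a linear code of minimum distance at least $5$, and conversely [4].

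**Optimal linear codes.** If $s_{\max}(2m-1)\le\ell<2^m$, a linear code of length $\ell$ and distance at least $5$ needs $2m$ check bits. Shortened BCH codes are therefore optimal linear codes at $\Omega(m)$ consecutive lengths below $2^m$. For even $m$ this holds at $\Omega(2^{m/2})$ consecutive lengths. At these lengths, shortened Preparata codes have at least twice as many words as any linear code of distance at least $5$.

**APN functions.** A map $F:\mathbb F_2^m\to\mathbb F_2^m$ is *APN* if its graph is Sidon. If $F$ has nonlinearity $t$, then $2^m-t$ points of its graph lie in an affine hyperplane. Theorem 1 therefore gives $t\ge cm$ for all large $m$. For odd $m$, the best previous general bound was $t\ge3$, with improvements in special dimensions [1].

**Covering codes.** For every large redundancy, Theorem 3 gives a linear code with distance at least $5$, covering radius $3$, and covering density bounded by an absolute constant.

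The proofs of Theorems 1 and 2 are self-contained. The proof of Theorem 3, in Section 6, is independent of them and uses the Chebotarev density theorem.

## 2. Large Sidon sets have flat spectrum

Write $\chi_a(x)=(-1)^{a\cdot x}$ and $\widehat F(a)=\mathbb E_xF(x)\chi_a(x)$. Let $\|t\|$ be the distance from a real number $t$ to the nearest integer, and set $\operatorname{sgn}0=1$. In Sections 2, 4 and 5 put
$$
N=2^n,\qquad Q=\sqrt{2N},\qquad r=\sqrt Q.
$$
For a Sidon set $S$ of size $s$, put $f=\sum_{a\in S}\chi_a$.

**Lemma 4.** *If $s=Q-k$ with $k\ge0$, then*
$$
\frac1N\sum_{x\ne0}(f(x)^2-Q)^2\le(4k+2)Q.
$$

*Proof.* We have $f(0)=s$ and $\mathbb Ef^2=s$. Every zero-sum quadruple from $S$ consists of two equal pairs, so $\mathbb Ef^4=3s^2-2s$. The left side therefore equals
$$
3s^2-2s-2Qs+Q^2-2(s^2/Q-1)^2.
$$
Put $y=2k+1-k^2/Q$, so that $s^2/Q-1=Q-y$. The expression becomes
$$(4k+2)Q-k^2+2k-2y^2.$$
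Since $k\le Q$, we have $y\ge k+1$, and the lemma follows. ∎

## 3. A rounding lemma

Let $h$ be a power of two. Call a real function on a binary vector space *$h$-granular* if all its Fourier coefficients lie in $h^{-1}\mathbb Z$. This property is preserved by translation and by restriction to subspaces.

**Lemma 5.** *Let $F$ be $h$-granular and let $B$ be integer-valued. Suppose that $\phi=F-B$ satisfies $|\phi|\le\frac12$ everywhere and*
$$\mathbb E\phi^2\le\frac1{400h}.$$
*Then $B$ is $h$-granular.*

A related result for Boolean functions [7] needs an error that is inverse quadratic in the Fourier sparsity. Here it is essential to allow error of order $1/h$. The induction over hyperplanes is inspired by [2].

*Proof.* Let the space have $2^th$ elements. If $t\le0$, every integer-valued function is $h$-granular. For $t\ge1$ we use induction on $t$, under the weaker hypothesis
$$
h\,\mathbb E\phi^2\le\rho_t^2,\qquad \rho_t=\tfrac1{20}+\tfrac9{10}\,2^{-t/2}.
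$$
Note that $\rho_t^2<\frac12$ and $\rho_t+2^{-(t+3)/2}\le\rho_{t-1}$.

Call $b\ne0$ *good* if the restrictions of $B$ to both hyperplanes $\{\chi_b=\pm1\}$ are $h$-granular. We claim that the good vectors span the space. For $t=1$, all nonzero vectors are good.

Let $t\ge2$. By Parseval,
$$
\sum_b\big(h\,\widehat{\phi^2}(b)\big)^2=h^2\,\mathbb E\phi^4\le \frac{h\rho_t^2}4.
$$
Hence more than half of all $b$ satisfy $|h\,\widehat{\phi^2}(b)|\le\rho_t2^{-(t+1)/2}$. For such a nonzero $b$, the mean of $h\phi^2$ on either hyperplane is at most
$$\rho_t^2+\rho_t2^{-(t+1)/2}\le\rho_{t-1}^2.$$
By induction, $b$ is good. A set containing more than half of the space spans it, so the claim holds.

Put $u=h\widehat\phi$. If $b$ is good, both restrictions of $\phi$ are $h$-granular. This says that $u(a)+u(a+b)$ and $u(a)-u(a+b)$ are integers for every $a$. Since the good vectors span, $u$ is constant modulo $1$, and the constant is $0$ or $\frac12$.

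In the second case $h^2\mathbb E\phi^2=\sum_a u(a)^2\ge2^th/4$, which contradicts $\rho_t^2<\frac12$. Thus $\phi$ is $h$-granular, and so is $B$. ∎

## 4. Proof of Theorem 1

By Lemma 4, a very large Sidon set makes $f/r$ close to $\pm1$. We will round it to an odd-valued function $G$ that is $h$-granular for a suitable power of two $h$. We then show that the odd integer $G(0)\approx r$ divides $h$, which is impossible.

Let $A$ be a large absolute constant, and let $n$ be large in terms of $A$. All implied constants are absolute and independent of $A$. Choose a power of two $h$ such that
$$\frac n{16}<\mu:=\frac Qh\le \frac n8,$$
and put
$$
k=\frac\mu A,\qquad \varepsilon=\frac kQ=\frac1{Ah}.
$$
We show that no Sidon set has size at least $Q-k$. This proves the theorem with $c=1/(16A)$.

Suppose such a set $S$ exists. Since $k\ge1$, we may delete points and assume $Q-k\le s\le Q$. Put $z=f/r$. Lemma 4 gives
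$$
\frac1N\sum_{x\ne0}(z(x)^2-1)^2\le6\varepsilon. \tag{2}
$$
We will also use $|z-\operatorname{sgn}z|\le|z^2-1|$ and $\mathbb Ez^2=s/Q\le1$.

### Step 1. The number $h/r$ is close to an integer

We prove that
$$
\mu\,\|h/r\|^2=O(1/A). \tag{3}
$$

Write $h/2=2^j$ and $\alpha=2^j/r$. Choose a $j\times n$ binary matrix $L$ and vectors $y\in\mathbb F_2^j$, $x\in\mathbb F_2^n$, uniformly and independently. Put
$$
T=\{a\in S:La=y\},\qquad X=\sum_{a\in T}\chi_a(x).
$$
Character orthogonality gives
$$
\alpha X=\sum_{v\in\mathbb F_2^j}(-1)^{v\cdot y}\,z(x+L^{\mathsf T}v).
$$
Subtracting a nearest integer from each value of $z$ leaves this sum unchanged modulo $1$. Square the resulting sum, and average over $y$ and then over $x$. By (2),
$$
\mathbb E\|\alpha X\|^2\le2^j\,\mathbb E\|z\|^2\le\frac h2\Big(6\varepsilon+\frac1{4N}\Big)\le\frac4A. \tag{4}
$$

The events $a\in T$ are pairwise independent, and $\mathbb E|T|=(2-o(1))\mu$. By Chebyshev's inequality, $|T|\ge\mu$ with probability $1-o(1)$.

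Next we show that $T$ is linearly independent with probability $1-o(1)$. A minimal dependent subset of $S$ is either $\{0\}$ or a zero-sum set of some size $t\ge3$. There are at most $2s^{t-2}/t!$ sets of the latter kind, because the Sidon property determines the last two elements, up to order, from the first $t-2$. Each contains $t-1$ independent vectors, so it lies in $T$ with probability at most $2^{-j(t-1)}$. Thus
$$
\Pr(T\text{ is dependent})\le2^{-j}+\sum_{t\ge3}\frac{2Q^{t-2}}{t!\,2^{j(t-1)}}
\le\frac{2\mu}Q\,(1+e^{2\mu}).
$$
This is $o(1)$, since $2\mu\le n/4$ and $e^{1/4}<\sqrt2$.

By (4) and Markov's inequality, we can now fix $L,y$ so that $T$ is linearly independent, $|T|\ge\mu$, and $\mathbb E_x\|\alpha X\|^2\le8/A$. Then $X$ is a sum of $|T|$ independent uniform signs, so
$$
\cos(2\pi\alpha)^{|T|}=\mathbb E_x\cos(2\pi\alpha X)\ge1-\frac{16\pi^2}A.
$$
On the other hand, $|\cos2\pi\alpha|=\cos(\pi\|2\alpha\|)\le e^{-\|2\alpha\|^2}$. Since $2\alpha=h/r$, this proves (3).

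### Step 2. Rounding

Let $p$ be the integer nearest to $h/r$, and put $\lambda=pr/h$. By (3),
$$(\lambda-1)^2=\frac\mu h\,\|h/r\|^2=O(\varepsilon).$$
The function
$$F=\frac{\lambda z+1}2=\frac{pf+h}{2h}$$
is $2h$-granular. Let $B(x)$ be an integer nearest to $F(x)$. Then
$$2|F-B|\le|\lambda-1|\,|z|+|z-\operatorname{sgn}z|.$$
Use this for $x\ne0$, and use $|F-B|\le\frac12$ at $x=0$. By (2),
$$\mathbb E(F-B)^2=O(\varepsilon)=O\big(1/(Ah)\big).$$
For large $A$, Lemma 5 shows that $B$ is $2h$-granular.

Consequently, **$G=2B-1$ is $h$-granular and takes only odd integer values.** Also $|G-\lambda z|\le1$.

### Step 3. The Fourier coefficients of $G$

We have the pointwise estimates
$$
G=\frac{3z-z^3}2+O\big((z^2-1)^2\big),\qquad
zG=\frac{1+z^2}2+O\big((z^2-1)^2\big). \tag{5}
$$
Indeed, we may assume $|\lambda-1|\le\frac1{10}$. If $\frac12\le|z|\le\frac32$, then $G=\operatorname{sgn}z$, and the two errors are exactly $(z-G)^2(z+2G)/2$ and $-(z-G)^2/2$. For all other $z$, we have $1+z^4=O((z^2-1)^2)$, and (5) is immediate.

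Define
$$E=\mathbb F_2^n\setminus(S+S),\qquad w(a)=|(a+S)\cap E|.$$
Then $w$ vanishes on $S$, and
$$
|E|=N-1-\binom s2\le\frac{Q^2-s^2+s}2\le2kQ. \tag{6}
$$
The Sidon property gives $\widehat{f^2}=2+(s-2)1_{\{0\}}-2\cdot1_E$. Convolving with $1_S$ gives
$$
\widehat{f^3}=2s+(s-2)1_S-2w.
$$

Apply (5) and (2) at the points $x\ne0$. At $x=0$, both $z$ and $G$ are $O(r)$, so only the cubic term needs separate treatment. Uniformly in $a$,
$$
\widehat G(a)=\frac{3}{2r}1_S(a)-\frac{\widehat{f^3}(a)}{2r^3}+\frac{s^3}{2Nr^3}+O(\varepsilon).
$$
Since $s=r^2(1+O(\varepsilon))$ and $2N=r^4$, this simplifies to
$$
\widehat G(a)=\frac{1_S(a)}r+\frac{w(a)}{r^3}+O(\varepsilon). \tag{7}
$$
Take $A$ large enough that the error in (7) has absolute value less than $1/(2h)$.

**Coefficients on $S$.** Granularity and (7) force $\widehat G(a)=p/h$ for every $a\in S$. Parseval and the second estimate in (5) give
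$$
\frac{sp}{hr}=\mathbb E\,zG=\frac{1+s/Q}2+O(\varepsilon)=1+O(\varepsilon).
$$
Here the point $x=0$ contributes only $O(Q/N)=O(\varepsilon)$. Hence
$$
\frac{sp}h=r(1+O(\varepsilon)),\qquad p=\frac hr(1+O(\varepsilon)). \tag{8}
$$

**Coefficients outside $S$.** Let $U=\{a\notin S:\widehat G(a)\ne0\}$. Since $w\ge0$, granularity and (7) give
$$
\frac1h\le\widehat G(a)\le\frac{2w(a)}{r^3}\qquad(a\in U). \tag{9}
$$
Put $M=\sum_{a\in U}w(a)$. By (9), $|U|\le2M/(\mu r)$.

For $y\in E$, let $d(y)$ count the $a\in U$ with $y\in a+S$. Then $M=\sum_{y\in E}d(y)$. Distinct translates of $S$ share at most two points. Cauchy–Schwarz and (6) therefore give
$$
M^2\le|E|\sum_{y\in E}d(y)^2\le|E|\,(M+2|U|^2)\le|E|M+\frac{16k}{\mu^2}M^2.
$$
As $16k/\mu^2\le\frac12$, we obtain $M\le2|E|\le4kQ$. By (9),
$$
0\le\sum_{a\in U}\widehat G(a)\le\frac{8k}r=8\varepsilon r. \tag{10}
$$

### Step 4. The contradiction

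Fourier inversion, (8) and (10) give $G(0)=r(1+O(\varepsilon))$. Using (8) again,
$$
p\,G(0)=h(1+O(\varepsilon))=h+O(1/A).
$$
Both $pG(0)$ and $h$ are integers, so they are equal when $A$ is large. Thus the odd integer $G(0)$ divides a power of two, and $G(0)=\pm1$. This contradicts $G(0)=r(1+O(\varepsilon))$. ∎

## 5. Proof of Theorem 2

Now $r$ is a power of two, $r\ge2$, and $4r\le N$. Let $S$ be a Sidon set of size $Q-k$. By (1), $k\ge0$, and we may assume $k<r$.

Define an odd-valued function $g$ by $g(0)=r-1$ and $g(x)=\operatorname{sgn}f(x)$ for $x\ne0$. Put $e=f-rg$. Then $e(0)=r-k$, and
$$e(x)^2\le\frac{(f(x)^2-Q)^2}Q\qquad(x\ne0).$$
By Lemma 4 and averaging, some subspace $W$ of size $4r$ satisfies
$$
\frac1{4r}\sum_{x\in W\setminus\{0\}}e(x)^2\le\frac1N\sum_{x\ne0}e(x)^2\le4k+2.
$$

Take Fourier coefficients on $W$. Those of $f|_W$ are integers. Those of $rg|_W$ are $\frac14\sum_Wg\psi$, where $\psi$ ranges over the characters of $W$. The sum $\sum_Wg$ is even. For nontrivial $\psi$,
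$$\sum_Wg-\sum_Wg\psi=2\sum_{\psi(x)=-1}g(x)\equiv0\pmod4,$$
because the last sum has $2r$ odd terms.

So the coefficients of $e|_W$ either all lie in $\mathbb Z$ or all lie in $\mathbb Z+\frac12$. In the first case, the sum of their squares is at least their sum, which is $e(0)=r-k$. In the second case, it is at least $|W|/4=r$. In both cases Parseval gives
$$
r-k\le\frac{(r-k)^2}{4r}+4k+2\le\frac{r-k}4+4k+2.
$$
Hence $19k\ge3r-8$. ∎

## 6. Proof of Theorem 3

As in [10, 11], we construct a Sidon set whose triple sums cover most of the space, and then complete it arbitrarily. Those papers obtain the covering by random choices, which costs a logarithm. We obtain it from an identity between traces.

We may assume that $n$ is large. Write $n=3m+\kappa$ with $\kappa\in\{8,9,10\}$, and put $q=2^m$. Identify $\mathbb F_2^n$ with $\mathbb F_q^3\times\Lambda$, where
$$
\Lambda=\Lambda_1\times\Lambda_2=\mathbb F_2^4\times\mathbb F_2^{\kappa-4}.
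$$
Regard $\Lambda$ as a grid. Each row and column has an even number of elements, and at least $16$ of them.

**Lemma 6.** *For all large $m$, there are distinct $\beta_\lambda\in\mathbb F_q$ and nonzero $\gamma_\lambda\in\mathbb F_q$, indexed by $\lambda\in\Lambda$, with the following properties.*

*(a) For every row or column $R$ and every polynomial $P$ of degree at most $3$,*
$$\sum_{\lambda\in R}\gamma_\lambda P(\beta_\lambda)=0.$$

*(b) For every four-element set $I\subseteq\Lambda$, the system*
$$
\sum_{\lambda\in I}x_\lambda=\sum_{\lambda\in I}\beta_\lambda x_\lambda=\sum_{\lambda\in I}x_\lambda^3/\gamma_\lambda=0
$$
*has only the zero solution over $\mathbb F_q$.*

We first deduce the theorem and then prove the lemma. Define
$$
p_\lambda(x)=(x,\ \beta_\lambda x,\ x^3/\gamma_\lambda,\ \lambda),\qquad
S_0=\{p_\lambda(x):\lambda\in\Lambda,\ x\in\mathbb F_q^*\}.
$$

### The set $S_0$ is Sidon

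Suppose four distinct points of $S_0$ sum to zero. Their last coordinates are either all distinct or of the form $\lambda,\lambda,\nu,\nu$. Property (b) excludes the first case.

In the second case, write the points as $p_\lambda(x),p_\lambda(x'),p_\nu(y),p_\nu(y')$. Then $z:=x+x'=y+y'$ is nonzero. The second coordinate gives $\beta_\lambda z=\beta_\nu z$, so $\lambda=\nu$. Since $x^3+x'^3=z^3+zxx'$, the third coordinate gives $xx'=yy'$. Hence $\{x,x'\}=\{y,y'\}$, a contradiction.

### Triple sums cover all but boundedly many planes

Call a point *covered* if it is a sum of three distinct points of $S_0$. Fix a point $(u,v,w,\lambda)$, and put $\ell_\nu=v+\beta_\nu u$ for $\nu\in\Lambda$. Assume that every $\ell_\nu$ is nonzero.

For $\nu\ne\lambda$, define the nonzero elements
$$
x_\nu=\frac{\ell_\nu}{\beta_\lambda+\beta_\nu},\qquad
z_\nu=\frac{\ell_\lambda}{\beta_\lambda+\beta_\nu}.
$$
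They satisfy $x_\nu+z_\nu=u$ and $\beta_\lambda x_\nu+\beta_\nu z_\nu=v$. Therefore
$$
p_\lambda(x_\nu)+p_\nu(tz_\nu)+p_\nu((t+1)z_\nu)
=\Big(u,\ v,\ \frac{x_\nu^3}{\gamma_\lambda}+\frac{z_\nu^3(t^2+t+1)}{\gamma_\nu},\ \lambda\Big).
$$
The third coordinate equals $w$ exactly when $t^2+t=\theta_\nu$, where
$$
\theta_\nu=1+\gamma_\nu P(\beta_\nu),\qquad
P(T)=\frac{w(T+\beta_\lambda)^3+(v+Tu)^3/\gamma_\lambda}{\ell_\lambda^3}.
$$
The same formula at $\nu=\lambda$ gives $\theta_\lambda=0$.

Let $R$ be the row or the column through $\lambda$. Since $|R|$ is even, property (a) gives
$$\sum_{\nu\in R\setminus\{\lambda\}}\theta_\nu=0.$$
This sum has an odd number of terms, so some $\theta_\nu$ has absolute trace zero. For that $\nu$, the equation $t^2+t=\theta_\nu$ has a solution in $\mathbb F_q$. If $\theta_\nu\ne0$, then $t\notin\{0,1\}$ and our point is covered.

Suppose the point is not covered. Applying this argument to both the row and the column gives distinct $\nu,\nu'\ne\lambda$ with $\theta_\nu=\theta_{\nu'}=0$. Thus
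$$
\frac{(u+z_\nu)^3}{\gamma_\lambda}+\frac{z_\nu^3}{\gamma_\nu}
=w=\frac{(u+z_{\nu'})^3}{\gamma_\lambda}+\frac{z_{\nu'}^3}{\gamma_{\nu'}}.
$$
The outer expressions are homogeneous cubics in $(u,\ell_\lambda)$. They are different, because the coefficient $1/(\gamma_\lambda(\beta_\lambda+\beta_\nu))$ of $u^2\ell_\lambda$ determines $\nu$. For each $\lambda,\nu,\nu'$, their equality therefore confines $(u,v)$ to at most three lines through the origin.

Now include the lines $\ell_\nu=0$. All uncovered points lie in $O(1)$ sets of the form
$$(\text{a line in }\mathbb F_q^2)\times\mathbb F_q\times\{\lambda\}.$$
Each is an affine subspace with $q^2$ elements, so by (1) it contains at most $2q$ points of any Sidon set.

Extend $S_0$ to a maximal Sidon set $S$. Being Sidon, $S$ contains no covered point. Hence $|S|=O(q)=O(2^{n/3})$, as required.

### Proof of Lemma 6

We use the Chebotarev theorem in the following form (Lang [8]). Let $D$ be a fixed separable polynomial over $\mathbb F_2(t_1,\dots,t_d)$. Suppose its Galois group $\mathcal G$ is unchanged when the constants are extended to $\overline{\mathbb F}_2$. Then, for $q=2^m$, each conjugacy class $\mathcal C$ of $\mathcal G$ is the Frobenius class at
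$$\frac{|\mathcal C|}{|\mathcal G|}\,q^d+O_D(q^{d-1/2})$$
points of $\mathbb F_q^d$.

**Generic parameters.** Take indeterminates $a_i$ for $i\in\Lambda_1$ and $b_j$ for $j\in\Lambda_2$. Put $K_0=\mathbb F_2(a,b)$ and $\beta_{(i,j)}=a_i+b_j$. Let
$$
C_1=\Big\{\xi\in K_0^{\Lambda_1}:\ \sum_i\xi_ia_i^t=0\text{ for }0\le t\le3\Big\},
$$
and define $C_2$ in the same way using the $b_j$. Every array $\gamma\in C_1\otimes C_2$ satisfies (a).

Let $\gamma$ be the generic such array: a combination of a basis with new indeterminates $\tau$ as coefficients. Put $K=\overline{K_0}$, so that the entries $\gamma_\lambda$ are linear forms in $K[\tau]$.

By the Vandermonde determinant, any $12$ coordinates of a vector in $C_1$ or $C_2$ can be prescribed freely. The same then holds for any $12\times12$ subarray in $C_1\otimes C_2$. In particular,
$$
\text{any eight of the linear forms }\gamma_\lambda\text{ are linearly independent.} \tag{11}
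$$

Fix a four-element set $I$. For $\lambda\in I$, put
$$\Pi_\lambda=\prod_{\nu\in I\setminus\{\lambda\}}(\beta_\lambda+\beta_\nu),\qquad \eta_\lambda=\frac1{\gamma_\lambda\Pi_\lambda^3}.$$
The solutions of the two linear equations in (b) are $x_\lambda=(X+Y\beta_\lambda)/\Pi_\lambda$. The third equation says that the homogenization of
$$
D_I(T)=\sum_{\lambda\in I}\eta_\lambda(T+\beta_\lambda)^3=M_0T^3+M_1T^2+M_2T+M_3
$$
vanishes at $(X,Y)$, where $M_t=\sum_{\lambda\in I}\eta_\lambda\beta_\lambda^t$. It therefore suffices to specialize the parameters so that every $D_I$ is an irreducible cubic over $\mathbb F_q$.

Let $\mathcal G\le\prod_I\mathfrak S_3$ be the Galois group of $\prod_ID_I$ over $K(\tau)$. We show that $\mathcal G$ is the full product.

**Each factor has group $\mathfrak S_3$.** Put $\sigma_t=M_t/M_0$. By (11) and Vandermonde, $M_0,\sigma_1,\sigma_2,\sigma_3$ are part of an algebraically independent generating set of $K(\tau)$ over $K$. Thus $D_I$ is a generic cubic and has Galois group $\mathfrak S_3$.

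**The sign characters are independent.** In characteristic two, the quadratic resolvent of $D_I$ is
$$Y^2+(\sigma_1\sigma_2+\sigma_3)Y+(\sigma_1^3\sigma_3+\sigma_2^3+\sigma_3^2).$$
The sign character of $D_I$ therefore corresponds to the Artin–Schreier equation
$$
\xi^2+\xi=B_I:=\frac{\sigma_1^3\sigma_3+\sigma_2^3+\sigma_3^2}{(\sigma_1\sigma_2+\sigma_3)^2}.
$$
We must show that no sum of a nonempty family of the $B_I$ has the form $\xi^2+\xi$ with $\xi\in K(\tau)$.

Direct expansion gives
$$
M_0M_3+M_1M_2=\sum_{\{\lambda,\nu\}\subset I}(\beta_\lambda+\beta_\nu)^3\eta_\lambda\eta_\nu.
$$
Multiplying by $\prod_{\lambda\in I}\gamma_\lambda$ gives a multilinear quadratic form $\Delta_I$ in the four variables $\gamma_\lambda$, with all six coefficients nonzero. It is irreducible: two linear factors would use disjoint sets of variables and would produce at most four monomials.

Let $\operatorname{ord}_I$ be the valuation of $K(\tau)$ defined by the prime $\Delta_I$. Then $\operatorname{ord}_I(\sigma_1\sigma_2+\sigma_3)=1$. The residue field is a rational function field over $K$ with $M_0,\sigma_1,\sigma_2$ among its independent generators. In it, $\sigma_3=\sigma_1\sigma_2$, so the numerator of $B_I$ becomes
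$$
\sigma_2(\sigma_1^2+\sigma_2)^2+(\sigma_1\sigma_2)^2. \tag{12}
$$
This is not a square, because $\sigma_2$ is not a square.

For $J\ne I$, the function $B_J$ involves only the variables $\gamma_\lambda$ with $\lambda\in J$. The polynomial $\Delta_I$ involves a variable indexed by $I\setminus J$. By (11), it divides no nonzero polynomial in the variables indexed by $J$. Hence $\operatorname{ord}_I(B_J)\ge0$.

Suppose a sum containing $B_I$ equals $\xi^2+\xi$. The sum has valuation $-2$, so $\operatorname{ord}_I(\xi)=-1$. Multiply by $(\sigma_1\sigma_2+\sigma_3)^2$ and pass to the residue field. This expresses (12) as a square, a contradiction. So the sign characters are independent.

**The group is the full product.** Fix $I$. Choose $g\in\mathcal G$ that is a $3$-cycle in coordinate $I$, and choose $g'\in\mathcal G$ that is odd exactly in coordinate $I$. The commutator $[g^2,g']$ is a $3$-cycle in coordinate $I$ and is trivial elsewhere. Thus $\mathcal G$ contains the product of the alternating groups. Since the signs are independent, $\mathcal G=\prod_I\mathfrak S_3$.

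**Specialization.** The Galois groups over $\mathbb F_2(a,b,\tau)$ and $\overline{\mathbb F}_2(a,b,\tau)$ contain $\mathcal G$, so both are the full product. There are only three choices of $\kappa$, and the polynomials do not depend on $m$.

Apply Chebotarev to the class consisting of a $3$-cycle in every coordinate. For all large $m$, a fixed positive proportion of specializations to $\mathbb F_q$ make every $D_I$ an irreducible cubic. Only a proportion $O(1/q)$ make a denominator, some $\gamma_\lambda$, or some $\beta_\lambda+\beta_\nu$ with $\lambda\ne\nu$ vanish. Any specialization of the first kind that avoids these exceptions satisfies (a) and (b). This proves Lemma 6 and Theorem 3. ∎
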